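\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}} \def\D{\mathbb{D}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\uc{\mathbb{S}^1}
\def\Ac{\mathcal{A}} \def\Dc{\mathcal{D}} \def\Ec{\mathcal{E}} \def\Fc{\mathcal{F}}
\def\Hc{\mathcal{H}} \def\Nc{\mathcal{N}} \def\Oc{\mathcal{O}} \def\Pc{\mathcal{P}}
\def\Uc{\mathcal{U}}
\def\phd{\mathrm{PHD}} \def\poly{\mathrm{Poly}} \def\thu{\mathrm{Th}}
\def\area{\operatorname{area}} \def\dist{\operatorname{dist}}
\def\md{\operatorname{mod}} \def\re{\operatorname{Re}}
\def\ol{\overline} \def\wh{\widehat} \def\sm{\setminus} \def\0{\varnothing}
\def\eps{\varepsilon} \def\la{\lambda} \def\ta{\theta} \def\vp{\varphi}
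\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}

\title[Polynomials without periodic cuts]
{Complex polynomials without periodic cuts and the principal hyperbolic domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two periodic external rays of a polynomial with a common landing point form a
\emph{periodic cut}. Consider a polynomial of any degree with connected Julia set and no
periodic cuts. We show that it belongs to the polynomial hull of the closure of the
principal hyperbolic domain, and that it belongs to this closure itself if its Julia set
has zero area. Cremer and Siegel points with arbitrary rotation numbers are allowed.
\end{abstract}

\maketitle

\section{Introduction}

Standard notions of polynomial dynamics are used freely in this section.
Let $\poly_d\cong\C^{d-1}$ be the space of monic centered polynomials of degree $d$.
If the Julia set $J(f)$ is connected, then all periodic external rays of $f$ land.
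Two different periodic rays with the same landing point form a \emph{periodic cut},
and this point is its \emph{vertex}. Write $\Ec_d$ for the set of polynomials in $\poly_d$
with connected Julia set and no periodic cuts. This set contains all polynomials with
empty rational lamination. In particular, it contains the \emph{principal hyperbolic domain}
$\phd_d$, formed by the polynomials whose critical points all lie in the immediate basin of one
attracting fixed point.

In degree two, $\Ec_2\subset\ol{\phd}_2$. Blokh, Oversteegen and Timorin \cite{bot23}
conjecture that, likewise, every cubic polynomial with empty rational lamination lies in
$\ol{\phd}_3$. They examine a possible counterexample with a quadratic-like restriction
and prove that its remaining critical point is recurrent. It is also known that a cubic
counterexample must lie in a bounded complementary component of $\ol{\phd}_3$ within a slice of
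constant multiplier \cite[Theorem 1.10]{bot22}, and that its Julia set then has positive area and
supports an invariant line field \cite{bopt18,bcot}. For multipliers of bounded type, see \cite{yz}.
These arguments depend on the slices having complex dimension one.

Much less is known for $d\ge4$. Luo \cite{luo} classifies the geometrically finite maps on the boundary
of $\phd_d$. Cao, Wang and Yin \cite{cwy1,cwy2} use puzzles to study boundary maps whose fixed point
is attracting or parabolic. We are not aware of an earlier general criterion for a polynomial of degree
$d\ge4$ with a Cremer or Siegel point to lie in $\ol{\phd}_d$. Our main results are valid in all degrees.
We assume throughout that $d\ge3$.

\begin{thm}\label{t:zero}
If $f\in\Ec_d$ and $J(f)$ has zero area, then $f\in\ol{\phd}_d$.
\end{thm}

Nothing is assumed here about the rotation number or about the recurrence of critical points.
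The next theorem needs no assumption on the area either. Recall that the \emph{polynomial hull}
$\wh X$ of a compact set $X\subset\C^n$ consists of the points $x$ such that $|p(x)|\le\max_X|p|$ for all
polynomials $p$. For $n=1$, it is obtained by filling in the bounded complementary components of $X$.

\begin{thm}\label{t:hull}
The set $\Ec_d$ lies in the polynomial hull of $\ol{\phd}_d$. Conversely, every polynomial in this hull
has connected Julia set, and the vertices of its periodic cuts are parabolic.
\end{thm}

\begin{cor}
Suppose that $f\in\poly_d$ has no parabolic cycles. Then $f$ lies in the polynomial hull of $\ol{\phd}_d$
if and only if $f\in\Ec_d$. If, in addition, $J(f)$ has zero area, then $f\in\ol{\phd}_d$ if and only if
$f\in\Ec_d$.
\end{cor}

We also obtain an estimate in terms of the filled Julia set $K(f)$. It is of most interest for Cremer
polynomials in $\Ec_d$, for which $K(f)=J(f)$.

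\begin{thm}\label{t:dist}
There is a constant $C_d$ such that, for all $f\in\Ec_d$,
$$\dist(f,\phd_d)\le C_d\sqrt{\area K(f)}.$$
\end{thm}

We do not prove that $\Ec_d\subset\ol{\phd}_d$. The case of positive area is not settled here,
even for $d=3$.

The method is as follows. We make the fixed point attracting and then bring the critical points into its
immediate basin one at a time, using the maximum principle on analytic sets along which the basin moves
conformally. The critical points have to be kept from escaping in this process. This is done by a
superharmonic barrier, the modulus between the basin and its other preimages. The barrier is small at the start because
polynomials in $\Ec_d$ have no proper polynomial-like restrictions with connected Julia set
(Proposition \ref{p:noren}). In particular, the situation considered in \cite{bot23} does not occur.
Jensen measures carry the absence of cuts from one step to the next, and the area theorem bounds the
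distance traveled.

Several earlier ideas are used. The length--area estimate in Section \ref{s:ren} is modeled on the bound for periods
of cuts in \cite{bot22}, and the contraction argument there on the last section of \cite{bot23}.
Obtaining a polynomial-like Julia set from the basins of nearby maps is an idea from \cite{bopt16}.
Lemma \ref{l:cond} is a multivalued version of the superharmonicity of condenser energy under
holomorphic motions, for which see \cite{pou}.

\section{Preliminaries}

A compact set $X\subset\C$ is \emph{full} if $\C\sm X$ is connected. The union of $X$ and its bounded
complementary components is denoted by $\thu(X)$. A \emph{holomorphic disk} in a set is a holomorphic map
of $\D$ into this set. Superharmonic functions may take the value $+\infty$.

\subsection{External rays and area}
Let $g$ be a monic polynomial of degree $d$. Write $G_g$ for the Green function of $K(g)$, and $G(g)$ for
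the largest of its values at the critical points. The function $G_g(z)$ is continuous in $(g,z)$ and
pluriharmonic where it is positive. The subsets $\{G\le\eta\}$ of $\poly_d$ are compact \cite{bh}, and the
connectedness locus $\{G=0\}$ coincides with its polynomial hull. The inverse B\"ottcher map
$$\psi_g(w)=w+b_0(g)+\sum_{j\ge1}b_j(g)w^{-j}$$
is univalent for $|w|>e^{G(g)}$. Each $b_j$ is a polynomial in the coefficients of $g$. For $j\ge1$, it
does not change when $g$ is conjugated by a translation. The identity $g(\psi_g(w))=\psi_g(w^d)$ shows that
the coefficients of a centered $g$ are polynomials in $b_1,\dots,b_{d-1}$. By the area theorem,
\begin{equation}\label{e:area}
\area\{G_g\le\eta\}=\pi\Big(e^{2\eta}-\sum_{j\ge1}j|b_j(g)|^2e^{-2j\eta}\Big)\qquad\text{for }\eta\ge G(g).
\end{equation}

We use the following facts \cite{mil06,gm}. If $J(g)$ is connected, then a ray fixed by $g^p$ lands at a fixed point
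of $g^p$ that is repelling or has multiplier $1$, and every repelling or parabolic point is the landing point of
a periodic ray. A periodic ray that lands at a repelling point persists, together with its landing point,
under small perturbations of $g$.

We also use Lindel\"of's theorem \cite[Chapter 6]{mcm}. If a curve in the complement of a full continuum lands at a
point $x$ of this continuum, then its image under the Riemann map lands at a point of $\uc$, and the inverse
Riemann map has angular limit $x$ at that point.

\subsection{PL maps}
A \emph{polynomial-like (PL)} map is a proper holomorphic map $U\to V$ of degree $k\ge2$ between simply
connected domains $U\Subset V$. By the Straightening Theorem \cite{dh}, it is quasiconformally conjugate to a
polynomial of degree $k$ near its filled Julia set.

\begin{thm}[{\cite[Theorem B]{bopt16}}]\label{t:pl}
Let $f$ be a polynomial, and let $Y=f(Y)$ be a full continuum that contains a critical point and is a component of
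$f^{-1}(Y)$. Suppose that $Y$ contains the immediate basin of every attracting or parabolic periodic point lying in
$Y$. Then $Y$ is the filled Julia set of a PL restriction of $f$.
\end{thm}

\subsection{Polynomials without periodic cuts}

\begin{lem}\label{l:one}
A polynomial $f\in\Ec_d$ has exactly one non-repelling periodic point. This point is fixed, and it is attracting,
irrationally indifferent, or parabolic with multiplier $1$ and one attracting petal.
\end{lem}

\begin{proof}
The $d^p-1$ rays fixed by $f^p$ land at distinct roots of $f^p(z)-z$. Hence all roots are simple and are
landing points of such rays, with one exception. The exceptional root is either a double root at which a ray lands, or
a simple root at which none of these rays lands. Let $a$ be the exceptional root for $p=1$. If it is double,
then it is parabolic as stated. Otherwise no periodic ray lands at $a$, since such a ray and its image would form a cut, so
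$a$ is attracting or irrationally indifferent. In both cases $a$ is the exceptional root for all $p$.
Therefore, all other periodic points are repelling.
\end{proof}

By Sullivan's theorem, either $f\in\Ec_d$ has a Cremer point and $K(f)=J(f)$, or the interior of $K(f)$
is the union of the iterated preimages of one invariant Fatou component. We always denote this component by $\Delta$.

\subsection{Condensers}
For disjoint full compact sets $A,A'\subset\C$ and $q\ge2$, put
$$\mu_q(A,A')=\min_{x_i\in A,\ y_i\in A'}\ \binom q2^{-1}\sum_{1\le i<j\le q}
\log\frac{|x_i-y_j|\,|x_j-y_i|}{|x_i-x_j|\,|y_i-y_j|}.$$
By a theorem of Bagby \cite{bag}, these numbers increase to
$\mu(A,A')=2\pi/\mathrm{cap}(A,A')$. Here $\mathrm{cap}(A,A')$ is the infimum of the Dirichlet integrals of
functions equal to $0$ on $A$ and to $1$ on $A'$. In particular, $\mu\ge0$, and the standard estimates of capacity give
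the following.
\begin{enumerate}
\item[(C1)] If $A,A'$ lie in a fixed disk and $\dist(A,A')\ge\delta$, then $\mu(A,A')$ is bounded below by a positive number
depending on $\delta$ and on the disk.
\item[(C2)] If $A,A'$ contain continua of diameter at least $\delta$ whose mutual distance tends to $0$, then
$\mu(A,A')\to0$.
\item[(C3)] If an annulus $W$ separates $A$ from $A'$, then $\mu(A,A')\ge2\pi\md W$.
\end{enumerate}

\begin{lem}\label{l:cond}
If disjoint full compact sets $A(t),A'(t)$ depend continuously on a parameter $t$, then $\mu(A(t),A'(t))$ is lower
semicontinuous. Suppose, in addition, that $t\in\D$, and that each of the two sets is the union of the zero sets of a fixed collection
of monic polynomials whose coefficients are holomorphic in $t$. Then $\mu(A(t),A'(t))$ is superharmonic.
\end{lem}

\begin{proof}
The functions $e^{-\mu_q}$ are continuous, which gives the first claim. Take an extremal configuration for $\mu_q$ at
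a parameter $t_0$. For each of its $2q$ points, choose a polynomial of the corresponding collection that vanishes there.
As the $2q$ points run independently over the zeros of the chosen polynomials, the product
$$\prod_{i<j}\frac{(x_i-x_j)(y_i-y_j)}{(x_i-y_j)(x_j-y_i)}$$
runs over the zeros of a monic polynomial with holomorphic coefficients. The logarithm of the largest modulus of these
zeros is subharmonic in $t$. It does not exceed $-\binom q2\mu_q$, and equality holds at $t_0$. Thus $\mu_q$ is
superharmonic, and so is the increasing limit $\mu$.
\end{proof}

\subsection{Jensen measures}
If $X\subset\C^n$ is compact and $x\in\wh X$, then there is a probability measure $\nu$ on $X$ such that
$$p(x)=\int p\,d\nu,\qquad \log|p(x)|\le\int\log|p|\,d\nu$$
for all polynomials $p$; see \cite[Chapter II]{gam}. It is called a \emph{Jensen measure} for $x$.

\section{Decorations and renormalization}\label{s:ren}

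\begin{prop}\label{p:noren}
Let $f$ be a polynomial with connected Julia set and no periodic cuts. If $K^*$ is a connected filled Julia set of a
PL restriction of $f$, then $K^*=K(f)$.
\end{prop}

Throughout this section, we assume that $K^*\ne K=K(f)$ and look for a contradiction. We may replace $f$ with an
iterate. The letters $d$ and $k$ stand for the current degrees of $f$ and of its PL restriction.

\subsection{Bridges}
Choose a repelling periodic point in $K^*$ and a ray $R^0$ landing at it. Passing to an iterate, assume that
$f(R^0)=R^0$. The Straightening Theorem and the B\"ottcher coordinate give a homeomorphism
$\chi:\C\sm K^*\to\C\sm\ol\D$ that conjugates $f$ to $w\mapsto w^k$ near $K^*$. For $\rho>1$ close to $1$, put
$$V=K^*\cup\{|\chi|<\rho\},\qquad U=K^*\cup\{|\chi|<\rho^{1/k}\}.$$
Then $f:U\to V$ is PL, and $K\not\subset\ol V$.

By Lindel\"of's theorem, $\chi(R^0)$ lands at a fixed point of $w^k$, and we normalize $\chi$ so that this point is $1$.
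Identify $\uc$ with $\R/\Z$, and put $\Pi_m=k^{-m}\Z/\Z$ and $\Pi=\bigcup_m\Pi_m$. Lifting a tail of $R^0$ by the
iterates of the PL map, we obtain, for each $s\in\Pi$, an external ray $R^s$ that lands in $K^*$ and such that $\chi(R^s)$
lands at $s$. We have $f(R^s)=R^{ks}$. The cyclic order of these rays at infinity is the cyclic order of the points $s$.

The set $\wh K=\chi(K\sm K^*)\cup\uc$ is a continuum. Components of $\wh K\sm\uc$ correspond to the
\emph{decorations} of \cite{bot23}. Each of them accumulates on $\uc$. It does so at only one point, since it is disjoint
from the curves $\chi(R^s)$, which join a dense subset of $\uc$ to infinity.

\begin{dfn}
A \emph{bridge} at $t\in\uc$ is a continuum $Y\subset\wh K\cap\{|w|\le\rho\}$ that meets the circle $|w|=\rho$ and
satisfies $Y\cap\uc=\{t\}$. Let $T$ be the set of points $t$ at which there is a bridge.
\end{dfn}

Some decoration leaves $\ol V$. By the Boundary Bumping Theorem, its closure in $\wh K$ contains a bridge, so $T\ne\0$.
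If $Y$ is a bridge at $t$, then the component of $Y\cap\{|w|\le\rho^{1/k}\}$ containing $t$ reaches the circle
$|w|=\rho^{1/k}$, and its image under $w^k$ is a bridge at $kt$. Thus $kT\subset T$.

\begin{lem}\label{l:per}
The set $T$ contains a periodic point of the map $t\mapsto kt$.
\end{lem}

\begin{proof}
Suppose not. Then no point of $T$ is eventually periodic; in particular, $T\cap\Pi=\0$. By the Morse--Hedlund theorem
\cite{mh}, the base $k$ expansion of a point of $T$ contains at least $m+1$ different blocks of length $m$. Hence
$T$ meets at least $m+1$ components of $\uc\sm\Pi_m$, and the left endpoints of these arcs lie in different components
of $\uc\sm T$. We can therefore choose points $s_m\in\Pi_m$, $m=1,2,\dots$, in pairwise different components of $\uc\sm T$.

Let $\Omega_m$ be the component of $V\sm K$ that contains a tail of $R^{s_m}$. These components are pairwise different.
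Indeed, if $\Omega_m=\Omega_{m'}$, then $\chi(\Omega_m)$ contains an open arc from $s_m$ to $s_{m'}$. This arc separates one
of the two circle arcs between $s_m$ and $s_{m'}$ from the circle $|w|=\rho$. This is impossible, as both circle arcs
meet $T$.

For an angle $\ta$, consider the sector
$$\Sigma_\ta(\tau)=\{\psi_f(e^{2\pi i\ta+\zeta}):\ 0<|\zeta|\le\tau,\ |\arg\zeta|<\alpha\}.$$
Choose $\tau_1>2\max_{\ol V}G_f$, and then $\alpha<\pi/4$ so small that $\tau_1\sin\alpha<\pi$. The parameterization of
$\Sigma_\ta(\tau_1)$ by $\zeta$ is injective, and the points with $|\zeta|=\tau_1$ are outside of $\ol V$.
By Lindel\"of's theorem, there is $\tau_0<\tau_1$ such that the sector of radius $\tau_0$ around $R^0$ lies in $U$.
The map $f^m$ takes the sector of radius $\tau_0d^{-m}$ around $R^{s_m}$ conformally onto it. The smaller sector contains a tail
of $R^{s_m}$, so it is a lift of the larger one by the PL map. Hence it lies in $U\cap\Omega_m$.

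It follows that each of the curves
$$\arg\zeta=\mathrm{const},\qquad \tau_0d^{-m}\le|\zeta|\le\tau_1$$
around $R^{s_m}$ has a subarc that crosses the annulus $V\sm\ol U$ within $\Omega_m$. The modulus of this family of
curves is $2\alpha/\log(d^m\tau_1/\tau_0)$. The domains $\Omega_m$ are disjoint, and the sum of these numbers over $m$
diverges. Thus the family of all curves crossing $V\sm\ol U$ has infinite modulus, a contradiction.
\end{proof}

\subsection{A periodic bridge defines a cut}

\begin{proof}[Proof of Proposition \ref{p:noren}]
By Lemma \ref{l:per}, after passing to an iterate, there is a bridge at a point $t=kt$. Choose $s^-<t<s^+$ in $\Pi$
close to $t$, and put $s_j^\pm=t+k^{-j}(s^\pm-t)\in\Pi$. Let $\ta_j^\pm$ be the argument of $R^{s_j^\pm}$.
The arcs $I_j=(\ta_j^-,\ta_j^+)$ are nested, so $\ta_j^\pm$ converge to some angles $\ta^\pm$. Since
$d\ta_{j+1}^\pm=\ta_j^\pm$, we have $d\ta^\pm=\ta^\pm$ and $|\ta_j^\pm-\ta^\pm|=O(d^{-j})$.

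Choose points $z_0^\pm$ on the tails of $R^{s^\pm}$ in $V$, and let $z_j^\pm$ be their lifts to the tails of
$R^{s_j^\pm}$. Then $G_f(z_j^\pm)=d^{-j}G_f(z_0^\pm)$. Hence $z_j^\pm$ stays within bounded hyperbolic distance, in $\C\sm K$,
from the point of the same potential on the ray with argument $\ta^\pm$. Therefore, $z_j^\pm$ converges to the landing point
of this ray.

Join $z_0^-$ to $z_0^+$ by a path in $V\sm K^*$ whose $\chi$-image is homotopic to the path that runs along the two tails and the
arc $[s^-,s^+]$. Its lifts join $z_j^-$ to $z_j^+$, have bounded hyperbolic length in $V\sm K^*$, and approach $K^*$.
Thus $|z_j^+-z_j^-|\to0$, and the rays with arguments $\ta^\pm$ land at the same point. As there are no periodic cuts,
$\ta^-=\ta^+$. So the lengths of the arcs $I_j$ tend to $0$.

Let $\Gamma_j=K^*\cup R^{s_j^-}\cup R^{s_j^+}$, and let $S_j$ be the component of $\C\sm\Gamma_j$ containing the rays with
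arguments in $I_j$. Suppose that $|I_{j+1}|<1/d$. Then $S_{j+1}$ contains no preimage of the rays $R^{s_j^\pm}$. It contains no
component of $f^{-1}(K^*)$ either, because one of these preimages lands on every such component. Hence $S_{j+1}$ is a component of
$\C\sm f^{-1}(\Gamma_j)$, and $f:S_{j+1}\to S_j$ is proper. Counting preimages of rays shows that it is
conformal. Fix a large $j_0$, and let $\vp:S_{j_0}\to S_{j_0+1}\subset S_{j_0}$ be the inverse map. We have
$\vp(z_j^+)=z_{j+1}^+$ for $j>j_0$, and $\vp$ does not increase the hyperbolic distance in $S_{j_0}$. It follows that
$\dist(\vp^n(z),K^*)\to0$ uniformly on compact subsets of $S_{j_0}$.

The set $F=K\cap\bigcap_jS_j$ is closed in $\C\sm K^*$, and $f(F)\subset F$. It is nonempty because of the bridge at $t$.
Take $y\in F$. The orbit of $y$ leaves $U$ infinitely often, since otherwise it would enter $K^*$. Hence a subsequence
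$f^{n_i}(y)$ converges to a point of $F\subset S_{j_0}$. Then $y=\vp^{n_i}(f^{n_i}(y))$ tends to $K^*$, a contradiction.
\end{proof}

\section{Attracting parameter slices}\label{s:slices}

Let $\Fc\cong\C^{d-1}$ be the space of points $c=(c_1,\dots,c_{d-1})$. We identify $c$ with the polynomial $g$ given by
$$g(0)=0,\qquad g'(z)=d\prod_i(z-c_i),$$
together with the labeling of its critical points. Centering defines a proper polynomial map $\Fc\to\poly_d$ with finite
fibers. Let $\Ec$ be the preimage of $\Ec_d$. The sets $\Nc_\eta=\{g\in\Fc:G(g)\le\eta\}$ are compact. For $\la\ne0$, the
\emph{slice} $\Fc_\la=\{g'(0)=\la\}$ is a manifold of dimension $d-2$.

Suppose that $0<|\la|<1$ and $g\in\Fc_\la$. Write $B(g)$ for the immediate basin of $0$, and put
$B'(g)=g^{-1}(B(g))\sm B(g)$. A critical point is \emph{inner} if it lies in $B(g)$, and \emph{outer} otherwise.
Let $\Hc_k(\la)$ be the set of $g\in\Fc_\la$ whose degree on $B(g)$ is at least $k$, that is, which have at least $k-1$ inner
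critical points. Compact subsets of $B(g)$ stay in the immediate basin under small perturbations, so $\Hc_k(\la)$ is open in $\Fc_\la$.
We have $\Hc_2(\la)=\Fc_\la$, and centering maps $\Hc_d(\la)$ into $\phd_d$.

\subsection{Approximating sequences}
Fix $\la_0$ with $|\la_0|\le1$. For $n\ge2$, put $\la_n=(1-1/n)\la_0$ if $\la_0\ne0$, and $\la_n=1/n$ otherwise.
An \emph{approximating sequence} for $f\in\Fc_{\la_0}$ is a sequence $g_n\in\Fc_{\la_n}$ that converges to $f$, where $n$ runs over
an infinite set of integers. Every $f\in\Fc_{\la_0}$ has one.

\begin{lem}\label{l:pert}
Let $f\in\Ec\cap\Fc_{\la_0}$.
\begin{enumerate}
\item If $0$ is attracting or parabolic, then, for every approximating sequence, each compact subset of $\Delta$ lies
in $B(g_n)$ for large $n$. If $0$ is a Siegel point, then this holds for some approximating sequence.
\item Let $p\ge1$. If $g\in\bigcup_n\Fc_{\la_n}$ is close enough to $f$, then every nonzero fixed point of $g^p$ is the landing
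point of a smooth external ray fixed by $g^p$.
\end{enumerate}
\end{lem}

\begin{proof}
In the attracting case, (1) is clear. In the non-parabolic cases, the $d^p-1$ rays fixed by $f^p$ land at distinct repelling points.
They persist, and this gives (2).

Let $0$ be parabolic, and let $g(z)=\la z+az^2+\cdots$ be close to $f$, with $0<\la<1$. By Lemma \ref{l:one}, we have $a\ne0$.
In the coordinate $w=-1/(az)$, the map $g$ and its local inverse are
$$w\mapsto w/\la+1/\la^2+O(1/w),\qquad w\mapsto\la w-1/\la+O(1/w),$$
uniformly in $g$. Fix a large $R$. On the half-plane $\re w>R$, the first map increases $\re w$ by at least $1/2$. So this half-plane lies
in $B(g)$. Every compact subset of $\Delta$ lies in a continuum that meets this half-plane and is mapped into it by an iterate of $f$.
These two properties are stable, which gives (1). For $\la$ close to $1$, the second map takes large closed half-disks in $\re w\le-R$
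into their interiors. Hence it has a fixed point that attracts this half-plane. The ray of $f$ landing at $0$ has a fundamental
segment in $\re w<-R$. Thus the corresponding ray of $g$ is smooth and lands at this fixed point, which is close to $0$.
The other $d^p-2$ rays persist, and (2) follows.

Finally, let $0$ be a Siegel point, and let $\phi:\Delta\to\D$ conjugate $f$ to a rotation. Put $u(z)=z\phi'(z)/\phi(z)$ and
$f_t=(1-t)f$. On an invariant circle $C\subset\Delta$, we have
$$\frac{\partial}{\partial t}\Big|_{t=0}\log|\phi(f_t^q(z))|=-\sum_{j=1}^q\re u(f^j(z)).$$
Since $u(0)=1$ and the rotation is uniquely ergodic, the right-hand side is negative on $C$ for a large $q$. For small $t>0$, the map $f_t^q$
therefore takes the closed disk bounded by $C$ into its interior, and this disk lies in the immediate basin of $0$.
Let $g_n$ be the monic polynomial conjugate to $f_{1/n}$ by a dilation close to the identity.
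\end{proof}

\begin{lem}\label{l:touch}
Let $g_n$ be an approximating sequence for $f\in\Ec\cap\Fc_{\la_0}$ such that $B'(g_n)\ne\0$. Then the diameters of $B(g_n)$ are
bounded away from $0$, and $\dist(B(g_n),B'(g_n))\to0$.
\end{lem}

\begin{proof}
Pass to any subsequence along which the closures of $B(g_n)$ and $B'(g_n)$ converge to compact sets $X,X'\subset K(f)$.
Then $X$ is connected, $f(X)=X$, and $f^{-1}(X)=X\cup X'$. The set $X$ contains $0$ and a critical point. If $0$ is attracting or
parabolic, then $X\supset\ol\Delta$ by Lemma \ref{l:pert}. If $0$ is irrationally indifferent, then it is not critical, and a Siegel disk
contains no critical points. So in all cases $X$ is nondegenerate and meets $J(f)$.

Suppose that $X\cap X'=\0$. Then $X$ is one of the finitely many components of $f^{-1}(X)$. Each of them maps onto $X$, and so meets $J(f)$.
Their bounded complementary components lie in the interior of $K(f)$. Hence none of them surrounds another.
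Since $f^{-1}(\thu(X))=\thu(f^{-1}(X))$, the continuum $Y=\thu(X)$ is a component of $f^{-1}(Y)$ and is disjoint from $X'$.
By Lemma \ref{l:one} and Theorem \ref{t:pl}, it is the filled Julia set of a PL restriction of $f$. As $Y\ne K(f)$, this contradicts
Proposition \ref{p:noren}.
\end{proof}

\subsection{Leaves}
Fix $0<|\la|<1$ and $k<d$, and take $g_0\in\Hc_k(\la)\sm\ol{\Hc_{k+1}(\la)}$. The K\oe nigs function
$\kappa_g=\lim\la^{-n}g^n$ on $B(g)$ is holomorphic in $(g,z)$. It does not vanish at some inner critical point
\cite[\S8]{mil06}. Suppose, for convenience of notation, that the inner critical points of $g_0$ are $c_1,\dots,c_{k-1}$,
and that $\kappa_{g_0}(c_1)\ne0$. Put $\varrho_i=\kappa_{g_0}(c_i)/\kappa_{g_0}(c_1)$. Let $\Oc$ be the open subset of
$\Fc_\la\sm\ol{\Hc_{k+1}(\la)}$ on which $c_1,\dots,c_{k-1}$ are inner. On $\Oc$, the other $d-k$ critical points are outer.

\begin{dfn}
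The \emph{leaf} $L$ of $g_0$ is the component containing $g_0$ of the analytic set
$$\{g\in\Oc:\ \kappa_g(c_i)=\varrho_i\kappa_g(c_1)\text{ for }1<i<k\}.$$
\end{dfn}

\begin{lem}\label{l:leaf}
Let $L$ be the leaf of $g_0$.
\begin{enumerate}
\item There are conformal conjugacies $h_g:B(g_0)\to B(g)$, $g\in L$, that fix $0$ and respect the labels of the inner critical points.
They are continuous in $g$, holomorphic along holomorphic disks in $L$, and $h_{g_0}=\mathrm{id}$.
\item If $g_j\in L$ converge to $g$, then $g\in L$ or $g\in\ol{\Hc_{k+1}(\la)}$. Every limit of the maps $h_{g_j}$ takes
$B(g_0)$ into $B(g)$.
\item Given $g\in L$ and fewer than $d-k$ holomorphic functions on a neighborhood of $g$ in $\Fc_\la$, there is a nonconstant
holomorphic disk in $L$, centered at $g$, on which these functions are constant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On $L$, we have $\kappa_g(c_1)\ne0$, since otherwise $\kappa_g$ would vanish at all inner critical points. Put
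$\hat\kappa_g=\kappa_g/\kappa_g(c_1)$. The critical values of $\hat\kappa_g$ belong to the discrete set
$\Sigma=\{\la^{-j}\varrho_i:j\ge0,\ i<k\}$, which does not depend on $g$. Take $R>0$ different from the moduli of the points of $\Sigma$.
Let $D_R(g)$ be the component of $\{|\hat\kappa_g|<R\}$ containing $0$. It is a Jordan disk compactly contained in $B(g)$, and
$\hat\kappa_g$ maps it properly onto the disk $\D_R$ of radius $R$. Its boundary is a regular level curve, so it depends continuously on $g$.
These disks exhaust $B(g)$.

Thus the map $(g,z)\mapsto(g,\hat\kappa_g(z))$, $z\in D_R(g)$, is a finite covering over $L\times(\D_R\sm\Sigma)$. Lift a path from $g_0$ to $g$
in $L$, keeping the second coordinate fixed. After removing finitely many singularities, we obtain a conformal isomorphism
$D_R(g_0)\to D_R(g)$. Near $0$, it equals $\hat\kappa_g^{-1}\circ\hat\kappa_{g_0}$. Hence it depends neither on the path nor on $R$, and it
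conjugates $g_0$ to $g$. Call it $h_g$. The dependence on $g$ follows from the implicit function theorem. For $i<k$, the point
$h_g^{-1}(c_i(g))$ is a critical point of $g_0$ that depends continuously on $g$, so it is $c_i(g_0)$.

(2) The maps $h_{g_j}$ are uniformly bounded. A limit $h$ satisfies $h(0)=0$ and $g\circ h=h\circ g_0$. So its image is a connected subset of the
basin of $0$, and lies in $B(g)$. In particular, $c_1,\dots,c_{k-1}$ are inner for $g$. If $g\notin\ol{\Hc_{k+1}(\la)}$, then $g\in\Oc$,
and $g\in L$ because $L$ is closed in $\Oc$.

(3) We impose at most $(k-2)+(d-k-1)=d-3$ equations on a manifold of dimension $d-2$.
\end{proof}

\subsection{The barrier}
Choose a closed Jordan disk $A\subset B(g_0)$. For $g\in L$, put
$$M(g)=\mu\big(h_g(A),\ g^{-1}(h_g(A))\cap B'(g)\big).$$
Given $\eta>0$, write $V_j(g)$ for the component of $\{G_g<\eta d^{-j}\}$ that contains $B(g)$. These domains are simply connected,
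$V_{j+1}(g)\Subset V_j(g)$, and $g:V_{j+1}(g)\to V_j(g)$ is proper.

\begin{lem}\label{l:bar}
The function $M\ge0$ has the following properties.
\begin{enumerate}
\item It is lower semicontinuous on $L$ and superharmonic along holomorphic disks in $L$.
\item For $0<\eta\le1$ and $j\ge1$, there is $m(\eta,j)>0$, independent of $\la$, $L$ and $A$, such that
$M(g)\ge m(\eta,j)$ whenever $g\in L\cap\Nc_1$ and $V_j(g)\cap B'(g)=\0$.
\item Let $g_n\in\Hc_k(\la_n)\sm\ol{\Hc_{k+1}(\la_n)}$ be an approximating sequence for $f\in\Ec\cap\Fc_{\la_0}$. Then the disks $A$
can be chosen so that the functions $M_n$ on the leaves $L_n$ of $g_n$ satisfy $M_n(g_n)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $x\in A$, and let $x_1,\dots,x_k$ be its $g_0$-preimages in $B(g_0)$. The $g$-preimages of $h_g(x)$ in $B'(g)$ are the
zeros of the monic polynomial
$$\big(g(z)-h_g(x)\big)\Big/\prod_i\big(z-h_g(x_i)\big).$$
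Its coefficients are continuous in $g$ and holomorphic along disks. So Lemma \ref{l:cond} applies.

(2) A segment from $B(g)$ to $B'(g)$ contains a point where $G_g=\eta d^{-j}$, while $G_g$ vanishes at its endpoints. Since $G_g(z)$ is
uniformly continuous on compact sets, the length of the segment is bounded below. Now use (C1).

(3) By Lemma \ref{l:touch}, there are $x_n\in B(g_n)$ and $x_n'\in B'(g_n)$ with $|x_n-x_n'|\to0$. Choose $A=A_n$ containing $x_n$ and
$g_n(x_n')$, with diameter bounded away from $0$. The component of $g_n^{-1}(A_n)$ containing $x_n'$ lies in $B'(g_n)$ and maps onto $A_n$.
So its diameter is also bounded away from $0$, and (C2) applies.
\end{proof}

\section{The polynomial hull}

Keep $\la_0$ and $\la_n$ as in Section \ref{s:slices}. Let $\Pc_k$ be the set of $f\in\Nc_0\cap\Fc_{\la_0}$ that have an approximating
sequence $g_n\in\Hc_k(\la_n)$. This set is compact. We have $\Pc_2=\Nc_0\cap\Fc_{\la_0}$, and centering maps $\Pc_d$ into $\ol{\phd}_d$.

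\subsection{Adding a critical point to the basin}

\begin{prop}\label{p:step}
If $k<d$, then $\Ec\cap\Pc_k\subset\wh\Pc_{k+1}$.
\end{prop}

\begin{proof}
Let $g_n\in\Hc_k(\la_n)$ be an approximating sequence for $f\in\Ec\cap\Pc_k$. We may assume that $g_n\notin\ol{\Hc_{k+1}(\la_n)}$,
since otherwise $f\in\Pc_{k+1}$. Take $L_n$ and $M_n$ from Lemma \ref{l:bar}(3). Let $p$ be a polynomial on $\Fc$, let $\eps>0$, and put
$\Psi=|p|+\eps\|c\|^2$. Fix $\eta\in(0,1)$, and choose $\Lambda$ so that $\Lambda m(\eta,1)>1+\max_{\Nc_1}\Psi$.
Consider the upper semicontinuous function
$$\Phi=\Psi-\Lambda M_n\quad\text{on }L_n\cap\Nc_\eta.$$
For large $n$, we have $g_n\in\Nc_\eta$ and $\Phi(g_n)>-1$. We claim that $\Phi$ does not attain its supremum. Take $g\in L_n\cap\Nc_\eta$.

Suppose first that $G_g(c_i)=\eta$ for all outer critical points. Then $V_1(g)$ contains only the inner ones, so $g$ has degree $k$ on it.
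Hence $V_1(g)\cap B'(g)=\0$. By Lemma \ref{l:bar}(2), we have $\Phi(g)<-1$.

Otherwise, fewer than $d-k$ critical points satisfy $G_g(c_i)=\eta$. For each of them, $G_g(c_i)$ is locally the real part of a holomorphic
function of the parameter. By Lemma \ref{l:leaf}(3), there is a nonconstant holomorphic disk in $L_n\cap\Nc_\eta$ centered at $g$.
Along this disk, $|p|$ and $-M_n$ are subharmonic, and the mean of $\|c\|^2$ over any circle around the center exceeds its value at the center. So $g$ is not a
maximum point. The claim follows.

A maximizing sequence has a limit point $g_n^*\in\Nc_\eta$, which cannot lie in $L_n$. By Lemma \ref{l:leaf}(2), we have
$g_n^*\in\ol{\Hc_{k+1}(\la_n)}$. Moreover,
$$\Psi(g_n^*)\ge\sup\Phi\ge\Psi(g_n)-\Lambda M_n(g_n).$$
Let $n\to\infty$, and then $\eta\to0$. In the limit, we obtain a point of $\Pc_{k+1}$ at which $\Psi\ge\Psi(f)$.
Since $\eps$ is arbitrary, $|p(f)|\le\max_{\Pc_{k+1}}|p|$.
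\end{proof}

\subsection{Jensen measures do not create cuts}
For a periodic angle $\ta$ and a monic polynomial $g$ with connected Julia set, let $z_\ta(g)$ be the landing point of the ray with argument $\ta$.
By \eqref{e:area}, we have $|b_j|\le1$ on the connectedness locus for $j\ge1$. Hence, for $r>1$, the function
$z_{\ta,r}(g)=\psi_g(re^{2\pi i\ta})$ is a uniform limit of polynomials on this locus. As $r\to1$, these functions stay uniformly bounded
and converge pointwise to $z_\ta$. This applies both in $\Fc$ and in $\poly_d$.

\begin{lem}\label{l:jensen}
If $\nu$ is a Jensen measure for $f\in\Ec$ supported in $\Nc_0$, then $\nu(\Ec)=1$.
\end{lem}

\begin{proof}
Let $\ta\ne\ta'$ be periodic angles. The function $z_{\ta,r}-z_{\ta',r}$ has no zeros in $\Nc_0$, so Jensen's inequality holds for it by uniform approximation.
By Fatou's lemma,
$$-\infty<\log|z_\ta(f)-z_{\ta'}(f)|\le\int\log|z_\ta-z_{\ta'}|\,d\nu.$$
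Thus $z_\ta\ne z_{\ta'}$ almost everywhere. There are only countably many pairs $\ta,\ta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hull}]
By Lemma \ref{l:one}, a polynomial in $\Ec_d$ is conjugate by a translation to some $f\in\Ec\cap\Fc_{\la_0}$ with $|\la_0|\le1$. Then $f\in\Pc_2$.
Suppose that $f\in\wh\Pc_k$ with $k<d$, and let $\nu$ be a Jensen measure for $f$ on $\Pc_k$. By Lemma \ref{l:jensen} and
Proposition \ref{p:step}, it gives full mass to $\wh\Pc_{k+1}$. Hence
$$|p(f)|\le\int|p|\,d\nu\le\max_{\Pc_{k+1}}|p|$$
for all polynomials $p$. By induction, $f\in\wh\Pc_d$. Since centering is a polynomial map, the first claim follows.

Conversely, let $f$ lie in the hull of $\ol{\phd}_d$. Then $J(f)$ is connected. Let $\nu$ be a Jensen measure for $f$ on $\ol{\phd}_d$, and let $\ta\ne\ta'$ be
angles fixed under multiplication by $d^p$. The expression
$$Q(g,x,y)=\frac{g^p(x)-g^p(y)}{x-y}-1$$
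is a polynomial in $g,x,y$. The function $q(g)=Q(g,z_\ta(g),z_{\ta'}(g))$ vanishes on $\ol{\phd}_d$. This is clear if $z_\ta(g)\ne z_{\ta'}(g)$.
If the two points coincide, then they are not repelling, since such a cut would persist in $\phd_d$. In this case $g^p$ has multiplier $1$ there, and again $q(g)=0$.
The functions $Q(g,z_{\ta,r}(g),z_{\ta',r}(g))$ are uniform limits of polynomials on the connectedness locus, and they converge boundedly to $q$. Hence
$q(f)=\int q\,d\nu=0$. If $z_\ta(f)=z_{\ta'}(f)$, this means that $f^p$ has multiplier $1$ at this point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dist}]
By Theorem \ref{t:hull}, there is a Jensen measure $\nu$ for $f$ on $\ol{\phd}_d$. Since $\int b_j\,d\nu=b_j(f)$, formula \eqref{e:area} with $\eta=0$ gives
$$\pi\int\sum_{j\ge1}j|b_j(g)-b_j(f)|^2\,d\nu(g)=\area K(f)-\int\area K(g)\,d\nu(g).$$
So $\pi\sum j|b_j(g)-b_j(f)|^2\le\area K(f)$ for some $g\in\ol{\phd}_d$. The coefficients of a centered polynomial are polynomials in
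$b_1,\dots,b_{d-1}$, and $|b_j|\le1$ on the connectedness locus. The estimate follows.
\end{proof}

\section{Julia sets of zero area}

For Cremer polynomials, Theorem \ref{t:zero} follows from Theorem \ref{t:dist}. In the remaining cases, we have to keep track of the area of
bounded Fatou components as well.

\subsection{Captured critical points}

\begin{lem}\label{l:finite}
For every $N_0\ge1$, there is $p\ge1$ with the following property. Let $P$ be a polynomial of degree between $2$ and $d$. Suppose that the immediate basin $B$
of an attracting fixed point contains the $P^{N_0}$-images of all critical points, and that no two rays fixed by $P^p$ land together. Then $K(P)=\ol B$.
\end{lem}

\begin{proof}
A polynomial satisfying the assumption on critical points is hyperbolic, with connected Julia set. This assumption, the landing pattern of periodic rays, and the equality
$K(P)=\ol B$ do not change within a hyperbolic component. The component of $P$ contains a postcritically finite polynomial $P_0$ \cite{mil12}.
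For $P_0$, the only point of the immediate basin with a finite orbit is the fixed point. So $P_0^{N_0+1}(c)=P_0^{N_0}(c)$ for all critical points $c$.
These equations define a compact algebraic set of monic centered polynomials, which is finite. Thus only finitely many components are involved.

The set $\ol B$ is a closed Jordan disk with no critical values on its boundary, so it is a component of its preimage. If $K(P)\ne\ol B$, then $P$ has a
periodic cut by Theorem \ref{t:pl} and Proposition \ref{p:noren}. Choose such a cut for each of the components where $K(P)\ne\ol B$, and let $p$ be a common multiple of the
periods of their rays.
\end{proof}

\begin{lem}\label{l:sep}
Let $f\in\Ec\cap\Fc_{\la_0}$ and $N_0\ge1$. There is a neighborhood $\Uc$ of the polynomial $f$ with the following property. Let $g\in\Uc\cap\Fc_{\la_n}$
and $\eta>0$. Suppose that every critical point $c$ of $g$ satisfies $G_g(c)=\eta$ or $g^{N_0}(c)\in B(g)$. Then $V_{dN_0}(g)\cap B'(g)=\0$.
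\end{lem}

\begin{proof}
Take $p$ from Lemma \ref{l:finite}, and choose $\Uc$ for this $p$ by Lemma \ref{l:pert}(2). The number of critical points in $V_j=V_j(g)$ does not increase with $j$,
and lies between $1$ and $d-1$. So there is $j$ with $1\le j\le dN_0$ such that all critical points in $V_j$ lie in $V_{j+N_0}$. The first $N_0$ images of these points
lie in $V_j$, and all later images lie in $B(g)$. Hence $g:V_j\to V_{j-1}$ is a PL map with connected Julia set. Let $P$ be its straightening, and let $k'$ be its degree.
The $P^{N_0}$-images of all critical points of $P$ lie in the immediate basin $B$ corresponding to $B(g)$.

The map $P^p$ has $k'^p-1$ repelling fixed points. By the choice of $\Uc$, each corresponds to the landing point of a ray fixed by $g^p$. The straightening takes a tail of this ray to a
curve $\gamma\subset\C\sm K(P)$ with $P^p(\gamma)\supset\gamma$. By Lindel\"of's theorem, a ray fixed by $P^p$ lands at the endpoint of $\gamma$. There are only $k'^p-1$ such
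rays, so no two of them land together. By Lemma \ref{l:finite}, we have $K(P)=\ol B$. Thus $g$ has the same degree on $V_j$ as on $B(g)$, and $V_j\cap B'(g)=\0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:zero}}
Let $f\in\Ec\cap\Fc_{\la_0}$ have a Julia set of zero area and an invariant bounded Fatou component $\Delta$. Call an approximating sequence $g_n$ \emph{admissible} if every
compact subset of $\Delta$ lies in $B(g_n)$ for large $n$. Such sequences exist by Lemma \ref{l:pert}. Let $k$ be the largest number for which there is an admissible sequence
$g_n\in\Hc_k(\la_n)$. It suffices to show that $k=d$. Assume that $k<d$.

An admissible sequence remains admissible after a sufficiently small perturbation of each term. So there is no admissible sequence in $\ol{\Hc_{k+1}(\la_n)}$, and we may
assume that $g_n\notin\ol{\Hc_{k+1}(\la_n)}$. We will construct such a sequence and thereby get a contradiction. Take $L_n$ and $M_n$ from Lemma \ref{l:bar}(3).

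We may assume that the labels of the outer critical points do not depend on $n$. Call such a label $i$ \emph{captured} if $c_i(f)$ is in the Fatou set, and \emph{free} if $c_i(f)\in J(f)$.
Choose $N_0\ge1$ so that $f^{N_0}(c_i)\in\Delta$ for all captured $i$. For large $n$, define
$$L_n'=\{g\in L_n:\ g^{N_0}(c_i(g))=h_g\big(g_n^{N_0}(c_i(g_n))\big)\text{ for all captured }i\}.$$
This set contains $g_n$ and is closed in $L_n$. Near any of its points, it is cut out of $L_n$ by one holomorphic equation for each captured label, namely,
$\hat\kappa_g(g^{N_0}(c_i))=\mathrm{const}$. Indeed, the fibers of $\hat\kappa_{g_n}$ are discrete.

\smallskip
\noindent\textbf{Step 1.} \emph{The area functional.}
Fix a small $\eps\in(0,1/10)$. Since $\area J(f)=0$, formula \eqref{e:area} allows us to choose integers $N\ge1$, $\ell\ge d-1$ and smoothly bounded Jordan disks
$D\Subset D'\Subset\Delta$ so that
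$$\area\big(D\cup f^{-N}(D)\big)+\pi\sum_{j=1}^\ell j|b_j(f)|^2>\pi-\eps.$$
The disk $D$ may be required to contain any given compact subset of $\Delta$. For large $n$, we have $\ol{D'}\subset B(g_n)$. For $g\in L_n'$, put
\begin{align*}
\Ac(g)&=\area\big(h_g(D)\cup g^{-N}(h_g(D))\big)+\pi\sum_{j=1}^\ell j|b_j(g)|^2,\\
\Dc(g)&=\int_D|h_g'-1|^2+\pi\sum_{j=1}^\ell j|b_j(g)-b_j(f)|^2.
\end{align*}
Both functions are continuous. For large $n$, we have $\Ac(g_n)>\pi-\eps$, and $\Dc(g_n)\to0$. By \eqref{e:area},
\begin{equation}\label{e:up}
\Ac\le\pi e^{2(\ell+1)\eta}\quad\text{on }L_n'\cap\Nc_\eta.
\end{equation}

Note that a polynomial $g\in\Nc_1$ with $|g'(0)|\le1$ is close to $f$, up to the labeling of critical points, once $b_j(g)$ is close to $b_j(f)$ for $1\le j\le d-1$. Indeed, any limit of such polynomials is
conjugate to $f$ by a translation and has a non-repelling fixed point at $0$, so it equals $f$ by Lemma \ref{l:one}. Hence, if $\eps$ is small, then every $g\in L_n'\cap\Nc_1$ with
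$\Dc(g)<8\eps$ lies in the neighborhood $\Uc$ from Lemma \ref{l:sep}.

\smallskip
\noindent\textbf{Step 2.} \emph{Consider a nonconstant holomorphic disk in $L_n'$ on which}
\begin{equation}\label{e:out}
g^r(c_i)\notin h_g(\ol D)\qquad\text{\emph{for all free $i$ and all $1\le r\le N$}.}
\end{equation}
\emph{Then the mean of $\Ac-\Dc/2$ over any circle around the center exceeds its value at the center.}

Up to a harmonic function, $\Ac-\Dc/2$ equals
$$\area\big(g^{-N}(h_g(D))\sm h_g(D)\big)+\frac12\int_D|h_g'|^2+\frac\pi2\sum_{j=1}^\ell j|b_j(g)|^2.$$
The second term is subharmonic. The last term satisfies the strict inequality, because $(b_1,\dots,b_{d-1})$ has finite fibers in $\Fc$. It remains to see that the first term is subharmonic.

By \eqref{e:out}, the critical values of $g^N$ in $h_g(D)$ come from inner or captured critical points. Hence they are $h_g$-images of points from a finite set that does not depend on $g$.
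For $w\in D$ outside of this set, the $d^N$ solutions $y$ of $g^N(y)=h_g(w)$ are holomorphic in the parameter and, locally, in $w$. Exactly $k^N$ of them lie in $B(g)$, and these are $h_g$-images of
points that do not depend on $g$. So the condition $y\in h_g(D)$ does not depend on the parameter. The first term equals $\int_D\sum|\partial y/\partial w|^2$, where the sum is over the solutions not in $h_g(D)$.
It is therefore subharmonic.

\smallskip
\noindent\textbf{Step 3.} \emph{A barrier for \eqref{e:out}.}
Fix $z_0\in D$, a free label $i$, and $1\le r\le N$. Let $0<\eta<1$. For $g\in L_n'$ with $G(g)<2\eta$, put $y=g^r(c_i)$ and $a=h_g(z_0)$. The closed disk
$$W=\psi_g\big(\{|w|\ge e^{2d^N\eta}\}\big)\cup\{\infty\}$$
in the Riemann sphere contains neither $y$ nor $a$. Let $F$ be its image under the branch of $\sqrt{(z-y)/(z-a)}$ that equals $1$ at infinity. The sets $F$ and $-F$ are disjoint. Put
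$M_{i,r}(g)=\mu(F,-F)$; this is $+\infty$ if $y=a$. By Lemma \ref{l:cond}, the function $M_{i,r}$ is lower semicontinuous and superharmonic along holomorphic disks.

Suppose that $y\in h_g(\ol D)$ and $y\ne a$. Then the annulus $h_g(D'\sm\ol D)$ separates $W$ from both $y$ and $a$, and its image under the square root separates $F$ from $-F$.
By (C3), whenever $y\in h_g(\ol D)$, we have
$$M_{i,r}(g)\ge m':=2\pi\md(D'\sm\ol D).$$

On the other hand, for $g=g_n$, we have $a=z_0$, and $y$ tends to a point of $J(f)$. There are escaping points of $f$ arbitrarily close to this point. Each of them lies in $W$ if $\eta$ is small and $n$ is large.
Then $F$ contains $1$ and a point close to $0$. By (C2), the number $\limsup_nM_{i,r}(g_n)$ tends to $0$ as $\eta\to0$.

\smallskip
\noindent\textbf{Step 4.} \emph{The maximum principle.}
Choose $\eta$ so small that the right-hand side of \eqref{e:up} is less than $\pi+\eps$, and that $\sum_{i,r}M_{i,r}(g_n)<\eps m'$ for large $n$. Consider the upper semicontinuous function
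$$\Phi=\Ac-\frac{\Dc}2-\frac{M_n}{m(\eta,dN_0)}-\frac1{m'}\sum_{i,r}M_{i,r}\qquad\text{on }L_n'\cap\Nc_\eta.$$
For large $n$, we have $g_n\in\Nc_\eta$ and $\Phi(g_n)>\pi-3\eps$.

Take any $g\in L_n'\cap\Nc_\eta$ with $\Phi(g)>\pi-3\eps$. Then the three subtracted terms add up to less than $4\eps<1$. Hence $\Dc(g)<8\eps$, so $g\in\Uc$. By Step 3, condition \eqref{e:out} holds at $g$ and near $g$.
Moreover, $G_g(c_i)<\eta$ for some free $i$, since otherwise Lemmas \ref{l:sep} and \ref{l:bar}(2) would give $M_n(g)\ge m(\eta,dN_0)$.
Impose one equation for each captured label, and one for each free label with $G_g(c_i)=\eta$. There are fewer than $d-k$ equations. By Lemma \ref{l:leaf}(3), we obtain a nonconstant holomorphic disk in
$L_n'\cap\Nc_\eta$ centered at $g$. By Step 2 and the superharmonicity of the barriers, $g$ is not a maximum point of $\Phi$.

Thus $\Phi$ does not attain its supremum. By Lemma \ref{l:leaf}(2), there is a maximizing sequence that converges to some $g^*\in\ol{\Hc_{k+1}(\la_n)}\cap\Nc_\eta$, and along which the maps $h_g$ converge to a map $h^*$ with
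$h^*(0)=0$ and $h^*(D)\subset B(g^*)$. In the limit,
$$\int_D|(h^*)'-1|^2+\pi\sum_{j=1}^{d-1}j|b_j(g^*)-b_j(f)|^2\le8\eps.$$

Now let $\eps\to0$, let the disks $D$ exhaust $\Delta$, and let $n\to\infty$ fast enough. By Step 1, after relabeling their critical points, the polynomials $g^*$ form an approximating sequence for $f$.
If $0$ is attracting or parabolic, then this sequence is admissible by Lemma \ref{l:pert}. If $0$ is a Siegel point, then $0\in\Delta$, and the last inequality shows that $h^*\to\mathrm{id}$ locally uniformly on $\Delta$.
So every compact subset of $\Delta$ eventually lies in $h^*(D)\subset B(g^*)$, and the sequence is again admissible. This contradicts the choice of $k$, and Theorem \ref{t:zero} is proved. \qed

\end{document}
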